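\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\coker}{\operatorname{coker}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Extindex}{\mathrm{Ext}\text{-}\mathrm{index}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sR}{\mathsf{R}}

\begin{document}

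\title[On Ext-indices of base field extensions]{On Ext-indices of base field extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the fields $k$ for which the extension $k\subset k(x)$ preserves the finiteness of the Ext-index of finite dimensional commutative algebras. They are exactly the fields of infinite transcendence degree over the prime field. Nasseh and Yoshino proved this property for uncountable fields and conjectured it for all fields. Over every field of finite transcendence degree we construct an Artinian local algebra whose Ext-index is zero after every algebraic extension of the field and infinite after every other extension. The construction also answers a question of Celikbas and Sather-Wagstaff on test modules in the negative. Over algebraic extensions of finite fields we give a Gorenstein example of length $16$.
\end{abstract}

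\maketitle

\section{Introduction}

All rings in this paper are commutative and Noetherian, and modules over them are finitely generated. If $R$ is an algebra over a field $k$ and $\ell$ is an extension field of $k$, we write $R_\ell=R\otimes_k\ell$. The transcendence degree of a field is taken over its prime field.

For nonzero $R$-modules $M$ and $N$, put
$$
p^R(M,N)=\sup\{\,i \mid \Ext^i_R(M,N)\neq0\,\}.
$$

\begin{definition}
The supremum of the finite values of $p^R(M,N)$ is denoted by $\Extindex(R)$. The ring $R$ is {\bf of finite Ext-index} if this supremum is finite. A Gorenstein local ring of finite Ext-index is an {\bf AB ring} \cite{HJ}.
\end{definition}

Complete intersections \cite{HJ}, Golod rings \cite{JS} and Gorenstein local rings of codimension at most four \cite{S} are of finite Ext-index. The first commutative rings without this property were found by Jorgensen and \c{S}ega \cite{JS}.

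Nasseh and Yoshino \cite{NY} conjectured that the property is inherited by localizations (Conjecture (L)), by polynomial rings (Conjecture (P)) and by base field extensions. The last of these is our subject.

\par\vspace{6pt}\noindent{\bf Conjecture (E)}: For a $k$-algebra $R$ of finite Ext-index and a finitely generated field extension $\ell/k$, the ring $R_\ell$ is of finite Ext-index.
\vspace{6pt}

Their main result in this direction, \cite[Theorem 4.2]{NY}, is the inequality $\Extindex(R_{k(x)})\le\Extindex(R)$ for finite dimensional algebras $R$ over an \emph{uncountable} field $k$. Further special cases of the conjectures are treated in \cite{BK}. Conjecture (L) was disproved in \cite{NSTV}. Recently Lyle and Nasseh \cite{LN} disproved (L) and (P) with a one-dimensional AB ring $R$, finite over $k[\![t]\!]$, for which $R[1/t]$ is not AB. That ring also violates (E), by \cite[Lemma 2.1(3)]{NY}, because $R[1/t]\cong R_{k(x)}/(x-t)$. This argument needs positive dimension, and it does not tell whether the theorem of Nasseh and Yoshino holds over countable fields. We settle this for every field.

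\begin{theorem}\label{main}
The following conditions on a field $k$ are equivalent.
\begin{itemize}
\item[$(1)$] The transcendence degree of $k$ is infinite.
\item[$(2)$] $\Extindex(R_{k(x)})=\Extindex(R)$ for every finitely generated $k$-algebra $R$.
\item[$(3)$] $R_{k(x)}$ is of finite Ext-index for every finite dimensional local $k$-algebra $R$ with $\Extindex(R)=0$.
\end{itemize}
\end{theorem}

In particular, Conjecture (E) fails for Artinian algebras over $\mathbb Q$, over $\overline{\mathbb Q}$ and over every finite field.

In Section 2 we prove $(1)\Rightarrow(2)$ by a standard descent argument (Proposition \ref{positive}), and we attach a system of linear operators to a free resolution. The substance of the theorem is $(3)\Rightarrow(1)$, which occupies the next three sections.

In Section 3 we show that the trivial extension of an Artinian local ring by a test module with a large free summand has Ext-index zero (Corollary \ref{testcor}).

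In Section 4 we introduce a ring whose relations force a scalar parameter $\lambda$, algebraic over $k$, to appear in certain systems of operators (Proposition \ref{scalar}).

In Section 5 we construct one module which, in effect, requires that $\lambda$ be a root of no nonzero polynomial. This gives the counterexamples (Theorem \ref{example}). It also shows that test modules need not ascend along flat local maps with regular closed fibre (Corollary \ref{ascent}).

In Section 6 we exhibit a Gorenstein algebra, defined over $\mathbb Z$, which is AB exactly when the base field is algebraic over a finite field (Theorem \ref{gorenstein}). Remark \ref{open} lists what remains open.

Results of \cite{NY} are numbered as in its arXiv version of December 2007.

\section{Preliminaries}

If $R\to R'$ is faithfully flat, then flat base change gives
\begin{equation}\label{flat}
p^R(M,N)=p^{R'}(M\otimes_RR',N\otimes_RR'),
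\end{equation}
and hence $\Extindex(R)\le\Extindex(R')$.

\begin{proposition}\label{positive}
Let $k$ be a field of infinite transcendence degree, $R$ a finitely generated $k$-algebra, and $\ell$ an extension field of $k$. Assume that $\ell/k$ is purely transcendental or that $k$ is algebraically closed. Then $\Extindex(R_\ell)=\Extindex(R)$.
\end{proposition}

\begin{proof}
Let $M$ and $N$ be $R_\ell$-modules. Collecting the coefficients of finite presentations, we find finitely generated fields $k'\subset k$ and $k'\subset\ell'\subset\ell$ and a finitely generated $k'$-algebra $R'$ such that $R=R'\otimes_{k'}k$ and $M,N$ are extended from modules $M',N'$ over $R'_{\ell'}$. If $\ell/k$ is purely transcendental, we may take $\ell'=k'(x_1,\dots,x_n)$.

Since $k$ has infinite transcendence degree over $k'$, in both cases there is a $k'$-embedding $\ell'\to k$. It makes $R$ faithfully flat over $R'_{\ell'}$. By \eqref{flat}, used twice,
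$$
p^{R_\ell}(M,N)=p^{R'_{\ell'}}(M',N')=p^R(M'\otimes_{\ell'}k,\,N'\otimes_{\ell'}k).
$$
Thus $\Extindex(R_\ell)\le\Extindex(R)$. The reverse inequality follows from \eqref{flat}.
\end{proof}

For the rest of this section, $R=\bigoplus_{i\ge0}[R]_i$ is a finite dimensional graded $k$-algebra with $[R]_0=k$, and $\Sigma$ is a fixed basis of $[R]_1$. Modules need not be graded. We write $(\ )^*$ for the $k$-dual.

\begin{definition}
An {\bf $R$-system} is a graded vector space $X=\bigoplus_{n\ge0}X_n$ with finite dimensional components, together with operators $\hat s$ of degree one $(s\in\Sigma)$ such that
\begin{equation}\label{system}
\sum_{s,s'\in\Sigma}ss'\otimes\hat s\hat s'=0\quad\text{in } [R]_2\otimes_k\End_k(X).
\end{equation}
\end{definition}

A system $X$ defines a minimal complex of free modules $F(X)$, with $F(X)_n=R\otimes_kX_n^*$ and differential $\sum_s s\otimes\hat s^*$. Conversely, let $F$ be the minimal free resolution of a module. Write $F_n=R\otimes_kX_n^*$, and write the differential as $\sum_s s\otimes\hat s^*$ plus terms with coefficients of degree at least two. Then $X$ is a system, which we call the system of $F$.

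A {\bf pencil} is an expression $\Lambda=\sum_s\hat s\otimes\Lambda(s)$, where the $\Lambda(s)\colon U\to V$ are linear maps of finite dimensional spaces. On any system it gives maps
$$
\Lambda_n\colon X_n\otimes U\longrightarrow X_{n+1}\otimes V.
$$
It also defines an $R$-module $N_\Lambda=U\oplus V$, on which $s\in\Sigma$ acts by $\Lambda(s)$ on $U$ and by zero on $V$, and $[R]_{\ge2}$ acts by zero.

A family $\phi=(\phi_i)_{i\in I}$ of linear combinations of the $\hat s$ is regarded as a pencil with $U=k^I$ and $V=k$. Its maps are $X_n^I\to X_{n+1}$, $(u_i)\mapsto\sum\phi_iu_i$. We say that $\phi$ is \emph{bijective in degree $n$} if this map is bijective.

\begin{lemma}\label{pencil}
Let $F$ be a minimal free resolution with system $X$, or let $F=F(X)$. For every pencil $\Lambda$ and every $n\ge1$,
$$
\HH_n(F\otimes_RN_\Lambda^*)^*\cong\HH^n(\Hom_R(F,N_\Lambda))\cong\ker\Lambda_n\oplus\coker\Lambda_{n-1}.
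$$
\end{lemma}

\begin{proof}
The first isomorphism is adjunction. We have $\Hom_R(F_n,N_\Lambda)=X_n\otimes(U\oplus V)$. The differential is $\Lambda_n$ on $X_n\otimes U$ and zero on $X_n\otimes V$.
\end{proof}

\section{Trivial Extensions}

Let $S(W)=S\oplus W$ denote the trivial extension of a ring $S$ by a module $W$, so that $W$ is an ideal of square zero. It is proved in \cite[Section 3]{NY} that $S(W)$ has Ext-index zero when $S$ is Artinian local and $W$ is its residue field. We need the following counterpart for large $W$.

\begin{theorem}\label{selection}
Let $(S,\fm,k)$ be an Artinian local ring of length $s$. Let $W$ be an $S$-module with a free summand of rank $r>s$, and put $R=S(W)$. Suppose that $\Tor^R_i(M,N)=0$ for $i\gg0$. Then for $L=M$ or for $L=N$ we have
$$
\Tor^R_i(L,S)=0\quad\text{and}\quad\Tor^S_i(L/WL,W)=0\qquad\text{for all } i>0.
$$
\end{theorem}

The proof compares poles of Poincar\'e series. This method is used, for example, in \cite{S,LM,AINS}, and the denominator below is that of Gulliksen's formula \cite{G}.

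Write $P^S_L(t)=\sum_n\beta^S_n(L)t^n$ for the Poincar\'e series of an $S$-module $L$. Since $\beta^S_{n+1}(L)\le s\beta^S_n(L)$, it converges for $|t|<1/s$. Put
$$
D(t)=1-tP^S_W(t).
$$
This function has negative derivative on $[0,1/s)$, and $D(1/r)\le0$. So it has exactly one zero $t_0$ in that interval, and this zero is simple. As $P^S_W$ has nonnegative coefficients, $D$ has no zero with $|t|<t_0$.

\begin{lemma}\label{poles}
For every $R$-module $L$, the series $E_L(t)=D(t)P^R_L(t)$ converges for $|t|<1/s$. If $E_L(t_0)=0$, then $\Tor^R_i(L,S)=0$ for all $i>0$.
\end{lemma}

\begin{proof}
Let $F$ be the minimal $R$-free resolution of $L$, and put $\overline F=F/WF$. There is an exact sequence of complexes of $S$-modules
$$
0\longrightarrow W\otimes_S\overline F\longrightarrow F\longrightarrow\overline F\longrightarrow0.
$$
Apply $k\otimes^{\mathbf L}_S-$. Since $\overline F$ is a minimal complex of free $S$-modules, the homologies of the three terms have generating functions $P^S_WP^R_L$, $P^S_L$ and $P^R_L$. By the long exact sequence, the coefficient of $t^n$ in $E_L$ has absolute value at most $\beta^S_n(L)+\beta^S_{n-1}(L)$. This proves the first assertion.

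If $E_L(t_0)=0$, then $P^R_L=E_L/D$ has no singularity on $[0,1/s)$. By Pringsheim's theorem, a power series with nonnegative coefficients is singular at its radius of convergence. So the radius of $P^R_L$ is at least $1/s$.

Let $h_i$ be the length of $\Tor^R_i(L,S)$, so that $h_i\le s\beta_i^R(L)$. For $i\ge1$ we have $\Tor^R_{i+1}(L,S)\cong\Tor^R_i(L,W)$, and therefore $h_{i+1}\ge rh_i$. If $h_i\neq0$ for some $i\ge1$, the radius would be at most $1/r<1/s$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{selection}]
The tensor product of the minimal resolutions of $M$ and $N$ is a minimal complex whose ranks have generating function $P^R_MP^R_N$. Its total homology has finite length. So in the derived category it is a finite iterated extension of nonnegative shifts of $k$. Hence there is a polynomial $g$ with $P^R_MP^R_N\le gP^R_k$ coefficientwise.

All these series converge for $0<t<t_0$. Multiplying by $D(t)^2$, we get
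$$
0\le E_M(t)E_N(t)\le g(t)E_k(t)D(t)\qquad(0<t<t_0).
$$
Letting $t\to t_0$ gives $E_L(t_0)=0$ for $L=M$ or $L=N$. By Lemma \ref{poles}, $\overline F$ is then the minimal $S$-free resolution of $L/WL$. For $i>0$ it follows that
$$
\Tor^S_i(L/WL,W)\cong\Tor^R_i(L,W)\cong\Tor^R_{i+1}(L,S)=0.\qedhere
$$
\end{proof}

A module $W$ over a local ring $S$ is a {\bf test module} if every $C$ with $\Tor^S_i(C,W)=0$ for $i\gg0$ has finite projective dimension. Over an Artinian ring this means that $C$ is free.

\begin{corollary}\label{testcor}
In the setting of Theorem \ref{selection}, assume that $W$ is a test module. If $\Ext^i_R(M,N)=0$ for $i\gg0$, then $M$ is free or $N$ is injective. In particular, $\Extindex(R)=0$.
\end{corollary}

\begin{proof}
Apply the theorem to $M$ and the Matlis dual of $N$. For one of these two modules $L$, the $S$-module $L/WL$ is free and has minimal resolution $\overline F$. Then $F_1=0$, so $L$ is free.
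\end{proof}

\section{Systems of operators}

Let $I$ be a finite set with $q\ge2$ elements. With indices running over $I$, put
$$
A=\frac{k[w_i]}{(w_iw_j)},\qquad
B=\frac{k[a_i,b_i,c_i]}{(a_ia_j,\ b_ib_j,\ c_ic_j,\ a_ic_j+c_ib_j)},\qquad S=A\otimes_kB.
$$
Then $[B]_3=0$, so $[S]_4=0$. A basis of $[S]_2$ is formed by the monomials $w_ia_j$, $w_ib_j$, $w_ic_j$, $a_ib_j$ and $a_ic_j$.

Denote the operators attached to $w_i,a_i,b_i,c_i$ by $\omega_i,\alpha_i,\beta_i,\gamma_i$, and write $\{\phi,\psi\}=\phi\psi+\psi\phi$. Condition \eqref{system} then says that, for all $i$ and $j$,
\begin{gather}
\{\omega_i,\alpha_j\}=\{\omega_i,\beta_j\}=\{\omega_i,\gamma_j\}=0,\label{rel1}\\
\{\alpha_i,\beta_j\}=0,\qquad\{\alpha_i,\gamma_j\}=\{\gamma_i,\beta_j\}.\label{rel2}
\end{gather}
These relations are unchanged when $\alpha$ and $\beta$ are interchanged. We put
$$
\xi_i=\alpha_i+\beta_i,\qquad\rho_i=(-1)^n\omega_i\ \text{ on } X_n.
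$$
By \eqref{rel1}, each $\rho_i$ commutes with all $\alpha_j$, $\beta_j$ and $\gamma_j$.

\begin{proposition}\label{scalar}
Assume that $k$ is algebraically closed. Let $X$ be an $S$-system such that, for $n\gg0$, we have $X_n\ne0$ and both $\omega$ and $\xi$ are bijective in degree $n$. Then there are $\lambda\in k$ and a graded subspace $Z\subset X$ such that
\begin{itemize}
\item[$(1)$] $Z_n\neq0$ for $n\gg0$, and $Z$ is stable under all $\rho_i$ and $\xi_i$;
\item[$(2)$] $\gamma_i=\lambda\xi_i$ on $Z$ for all $i$.
\end{itemize}
\end{proposition}

Fix such a system $X$. Until the last step of the proof, every assertion about graded subspaces and operators is meant to hold \emph{in all sufficiently large degrees}. Only finitely many such assertions will be combined.

Call a graded subspace $Z\subset X$ \emph{admissible} if $Z=\sum_i\rho_iZ$. Since $\rho$ is bijective, we then have $\dim Z_n=cq^n$ for a constant $c\geq0$, which we denote by $\rk Z$. The space $X$ is admissible, and so is a finite sum of admissible subspaces. If $Z$ is admissible and $\phi\colon Z\to X$ is a map of degree $d$ commuting with all $\rho_i$, then $\phi Z$ is admissible and
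\begin{equation}\label{rank}
\rk(\phi Z)\le q^{-d}\rk Z.
\end{equation}
The key point is that certain ranks form a discrete set.

\begin{lemma}\label{discrete}
Let $Y$ be admissible. Let $\phi_i$ $(i\in I)$ be operators of degree one that commute with all $\rho_j$ and satisfy $Y=\sum_i\phi_iY$. Then there is an integer $n_0$ such that $\rk Z\in q^{-n_0}\mathbb Z$ for every admissible $Z\subset Y$ which is stable under all $\phi_i$.
\end{lemma}

\begin{proof}
By a dimension count, we can choose $n_0$ such that both $\rho$ and $\phi$ give bijections $Y_n^I\to Y_{n+1}$ for all $n\ge n_0$. Call a subspace $U\subset Y_n$ \emph{balanced} if $\sum\rho_iU=\sum\phi_iU$. For large $n$ the space $Z_n$ is balanced, since both sums equal $Z_{n+1}$.

Let $U\subset Y_{n+1}$ be balanced, with $n\ge n_0$. Write each $u\in U$ as $\sum_j\rho_ju_j$ with $u_j\in Y_n$, and let $U'$ be the span of all these $u_j$. We have
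$$
\sum_j\rho_j(\phi_iu_j)=\phi_iu\in\sum_j\rho_jU,
$$
so $\phi_iu_j\in U$ for all $i$ and $j$. Hence $\sum\phi_iU'\subset U\subset\sum\rho_iU'$. The outer spaces both have dimension $q\dim U'$. So $U'$ is balanced and $\dim U=q\dim U'$.

Descending to degree $n_0$, we see that $q^{n-n_0}$ divides $\dim Z_n$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{scalar}]
For a word $v$ in the alphabet $I$, let $\alpha_v$ be the corresponding product of the $\alpha_i$. Put $\alpha^mZ=\sum_{|v|=m}\alpha_vZ$, and use the same notation for $\beta$ and $\xi$. By Lemma \ref{discrete} with $Y=X$ and $\phi=\xi$, the ranks of admissible $\xi$-stable subspaces lie in a finite set.

\emph{Step 1: a decomposition of $X$.}
The subspaces $\alpha^mX$ are admissible and stable under $\alpha$ and $\beta$. They decrease with $m$, so they stabilize at a subspace $X^\alpha$. Define $X^\beta$ in the same way. Since the $\alpha_i$ anticommute with the $\beta_j$, we have $X=\xi^{2m}X\subset\alpha^mX+\beta^mX$. Hence $X=X^\alpha+X^\beta$.

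We have $X^\alpha=\sum\alpha_iX^\alpha$, so Lemma \ref{discrete} applies with $Y=X^\alpha$ and $\phi=\alpha$. Each $\beta_vX^\alpha$ is admissible and $\alpha$-stable, and has rank at most $q^{-|v|}\rk X^\alpha$. Therefore, for large $m$,
$$
\beta^mX^\alpha=0,\quad\text{and by symmetry}\quad\alpha^mX^\beta=0.
$$
It follows that $\xi^{2m}(X^\alpha\cap X^\beta)=0$. As the $\xi_i$ are injective, $X=X^\alpha\oplus X^\beta$. The two projections commute with $\rho$, $\alpha$ and $\beta$.

\emph{Step 2: subspaces of least rank.}
Call a nonzero admissible subspace \emph{pure} if it is stable under $\alpha$ and $\beta$, and is killed either by all $\alpha_i$ or by all $\beta_i$. Pure subspaces exist. For instance, if $X^\alpha\neq0$, the last nonzero $\beta^jX^\alpha$ is pure. Let $\mu$ be the least rank of a pure subspace.

Since $\xi$ is bijective, there is an operator $\theta$ of degree zero with $\theta\xi_i=\gamma_i$ for all $i$. It commutes with $\rho$. We claim:
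\begin{itemize}
\item[$(*)$] If $Z$ is pure of rank $\mu$, then $\theta\xi_i=\xi_i\theta$ on $Z$ for all $i$, and $\theta Z$ is zero or pure of rank $\mu$.
\end{itemize}

By symmetry we may assume that all $\alpha_i$ kill $Z$. Then \eqref{rel2} gives
\begin{equation}\label{onZ}
\alpha_i\gamma_j=\gamma_i\beta_j+\beta_j\gamma_i\quad\text{on } Z.
\end{equation}
Let $\gamma_i'\colon Z\to X^\beta$ be $\gamma_i$ followed by the projection. These maps also satisfy \eqref{onZ}.

Suppose that they are not all zero. By Step 1, there is a word $v$ of maximal length such that $\phi=\alpha_v\gamma'_i$ is nonzero for some $i$. Then $\alpha_j\phi=0$ for all $j$. Applying $\alpha_v$ to \eqref{onZ} gives $\beta_j\phi=\pm\phi\beta_j$. So $\phi Z$ is pure, and its rank is less than $\mu$ by \eqref{rank}. This contradiction shows that $\gamma_iZ\subset X^\alpha$ for all $i$.

If all $\gamma_i$ vanish on $Z$, then $(*)$ is clear, because $Z=\sum\xi_jZ$. Otherwise choose a word $v$ of maximal length $m$ such that the maps $\phi_j=\beta_v\gamma_j$ do not all vanish on $Z$. Then $\beta_i\phi_j=0$ on $Z$. Applying $\beta_v$ to \eqref{onZ} gives
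$$
(-1)^m\alpha_i\phi_j=\phi_i\beta_j\quad\text{on } Z.
$$
So $Z'=\sum_j\phi_jZ$ is pure, and \eqref{rank} gives $\rk Z'\le q\cdot q^{-m-1}\mu$. Hence $m=0$ and $\rk Z'=\mu$. The last display now reads $\xi_i\gamma_j=\gamma_i\xi_j$, that is, $\xi_i\theta\xi_j=\theta\xi_i\xi_j$ on $Z$. Since $Z=\sum\xi_jZ$, we obtain $\xi_i\theta=\theta\xi_i$ on $Z$ and $\theta Z=Z'$. This proves $(*)$.

\emph{Step 3: an eigenspace.}
Take a pure subspace $Z'$ of rank $\mu$. By $(*)$, the subspaces $Z'+\theta Z'+\dots+\theta^jZ'$ are admissible and $\xi$-stable. So they stabilize at a nonzero subspace $Y$. There is then an integer $n_1$ such that $Y_{n_1}\neq0$, the space $Y_{\ge n_1}$ is stable under $\rho$, $\xi$ and $\theta$, and $\theta$ commutes with $\rho$ and $\xi$ on it.

Let $\lambda$ be an eigenvalue of $\theta$ on $Y_{n_1}$, and let $Z$ be the kernel of $\theta-\lambda$ on $Y_{\ge n_1}$. Then $(1)$ holds, and $\gamma_iz=\theta\xi_iz=\lambda\xi_iz$ for $z\in Z$.
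\end{proof}

\section{Base field extensions}

The following theorem is the main result of this section.

\begin{theorem}\label{example}
Let $k$ be a field of finite transcendence degree. There is a finite dimensional local $k$-algebra $(R,\fm,k)$ with $\fm^5=0$ such that the following hold for every extension field $\ell$ of $k$.
\begin{itemize}
\item[$(1)$] Suppose that $\ell/k$ is algebraic. If $\Ext^i_{R_\ell}(M,N)=0$ for $i\gg0$, then $M$ is free or $N$ is injective. Hence $\Extindex(R_\ell)=0$.
\item[$(2)$] Suppose that $\ell/k$ is not algebraic. There are $R_\ell$-modules $M,N_1,N_2,\dots$ with $p^{R_\ell}(M,N_m)=m+1$ for all $m\ge1$. Hence $\Extindex(R_\ell)=\infty$.
\end{itemize}
\end{theorem}

We first generate enough polynomials from finitely many matrices. Then we build these matrices into a module. Encoding such computations in homological data goes back to Anick \cite{A}; compare also the modules of Roos \cite{R} over tensor products of rings with radical square zero.

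\begin{lemma}\label{automaton}
Let $k$ be a field of finite transcendence degree. There are a finite nonempty set $J$, a finite dimensional $k$-space $V$, a vector $e\in V$, a linear form $\pi$ on $V$, and matrices $\Phi_j(x)=\Phi'_j+x\Phi''_j$ with $\Phi'_j,\Phi''_j\in\End_k(V)$ $(j\in J)$, such that the polynomials
$$
f_{\bj}(x)=\pi\,\Phi_{j_m}(x)\cdots\Phi_{j_1}(x)\,e\qquad(\bj=(j_1,\dots,j_m)\in J^m,\ m\ge0)
$$
are all nonzero, and every element of $\overline k$ is a root of one of them.
\end{lemma}

\begin{proof}
Let $t_1,\dots,t_r$ be a transcendence basis of $k$ over the prime field $\mathbb F$. Put
$$
\begin{array}{lll}
(z_1,\dots,z_d)=(t_1,\dots,t_r,x),&\Delta=\mathbb F&\text{in positive characteristic},\\
(z_1,\dots,z_d)=(2,t_1,\dots,t_r,x),&\Delta=\{0,1,-1\}&\text{in characteristic zero}.
\end{array}
$$
Take $J=\{1,\dots,d\}\times\Delta$ and $V=k^{d+1}$, with coordinates $(y;u_1,\dots,u_d)$. Let $e=(0;1,\dots,1)$, let $\pi=y+u_1$, and define
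$$
\Phi_{(h,\delta)}(y;u_1,\dots,u_d)=(y+\delta u_1;\ \underbrace{z_hu_h,\dots,z_hu_h}_{h},\ u_{h+1},\dots,u_d).
$$
Starting from $e$, at each stage there is $v\in\mathbb N^d$ with $u_i=z_i^{v_i}\cdots z_d^{v_d}$ for all $i$. The letter $(h,\delta)$ adds $\delta z^v$ to $y$ and performs the move
$$
v\longmapsto(0,\dots,0,v_h+1,v_{h+1},\dots,v_d).
$$
Order $\mathbb N^d$ lexicographically, with the last coordinate most significant. Each move increases $v$. Thus, if $j_l=(h_l,\delta_l)$, we have
$$
f_{\bj}=z^{v(m)}+\sum_{l=1}^m\delta_lz^{v(l-1)},\qquad 0=v(0)<v(1)<\dots<v(m).
$$
This is nonzero, because $t_1,\dots,t_r,x$ are algebraically independent and a nonempty signed sum of distinct powers of $2$ is a nonzero integer.

Every element of $\overline k$ is a root of a nonzero polynomial $g\in\mathbb F[t_1,\dots,t_r][x]$. After multiplying by a nonzero element of $\mathbb F$, we can write $g=\sum_v\delta_vz^v$ with $\delta_v\in\Delta$ and with coefficient $1$ at the largest exponent. In characteristic zero this uses binary expansions of integers. Whenever $v<v'$, a sequence of moves leads from $v$ to $v'$. So there is a sequence of moves that visits all exponents of $g$ and ends at the largest. Hence $g=f_{\bj}$ for some $\bj$.
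\end{proof}

Fix these data. Put $I=J\sqcup\{0\}$, and let $S$ be the algebra of Section 4 for this set $I$. Put $V'=\ker\pi$, which is a hyperplane since $\pi e\neq0$, and put $U=V^J\oplus V'\oplus k$. Define a pencil $\Lambda$ from $U$ to $V$ by
\begin{multline*}
\Lambda\bigl((u_j)_{j\in J},u_0,u'\bigr)=
\sum_{j\in J}(\omega_j\otimes1-\xi_j\otimes\Phi'_j-\gamma_j\otimes\Phi''_j)u_j\\
+(\omega_0\otimes1)u_0-\xi_0u'\otimes e,
\end{multline*}
where $u_j\in X\otimes V$, $u_0\in X\otimes V'$ and $u'\in X$. Note that $\dim U=q\dim V$.

\begin{lemma}\label{kernel}
Let $X$ be an $S_{\overline k}$-system satisfying the hypotheses of Proposition \ref{scalar}. Then $\ker\Lambda_n\ne0$ for $n\gg0$.
\end{lemma}

\begin{proof}
Take $\lambda$ and $Z$ as in the proposition, and take $\bj=(j_1,\dots,j_m)$ with $f_{\bj}(\lambda)=0$. Put $e_l=\Phi_{j_l}(\lambda)\cdots\Phi_{j_1}(\lambda)e$, so that $e_0=e$ and $\pi e_m=0$. Let $n$ be large, let $\epsilon=(-1)^n$, and choose $0\neq z\in Z_{n-m-1}$. Define
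$$
\begin{aligned}
g_l&=\xi_{j_l}\cdots\xi_{j_1}\xi_0\,\rho_{j_{l+1}}\cdots\rho_{j_m}\rho_0z\otimes e_l&&(0\le l\le m),\\
y_l&=\xi_{j_{l-1}}\cdots\xi_{j_1}\xi_0\,\rho_{j_{l+1}}\cdots\rho_{j_m}\rho_0z\otimes e_{l-1}&&(1\le l\le m).
\end{aligned}
$$
On $Z$ we have $\gamma_j=\lambda\xi_j$. So $\Lambda_n$ sends $y_l$, placed in the slot $j_l$, to $\epsilon g_{l-1}-g_l$. Put
$$
u_j=\sum_{l:\,j_l=j}\epsilon^ly_l,\qquad
u_0=\epsilon^{m+1}\xi_{j_m}\cdots\xi_{j_1}\xi_0z\otimes e_m,\qquad
u'=\rho_{j_1}\cdots\rho_{j_m}\rho_0z.
$$
The $u_j$ together contribute $g_0-\epsilon^mg_m$. The element $u_0$ contributes $\epsilon^mg_m$, and $u'$ contributes $-g_0$. So this vector lies in $\ker\Lambda_n$. It is nonzero because $u'\ne0$.
\end{proof}

Now let $\ell$ contain an element $x$ transcendental over $k$. Let $T=\bigoplus T_n$ be the $\ell$-vector space with basis the words in $I$, graded by length. Let $\sL_i$ and $\sR_i$ be the operators that add the letter $i$ on the left and on the right.

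\begin{lemma}\label{bijective}
Let $\lambda\in\{\pm x,\pm x^2\}$. Substitute $\omega_i=(-1)^n\sR_i$, $\xi_i=x\sL_i$ and $\gamma_i=\lambda x\sL_i$ on $T_n$. Then $\Lambda_n\colon T_n\otimes U\to T_{n+1}\otimes V$ is bijective for every $n\ge0$.
\end{lemma}

\begin{proof}
The two spaces have the same dimension. Let $((u_j),u_0,u')$ be in the kernel, and put $\epsilon=(-1)^n$. Regard $g=\sum_{i\in I}(\omega_i\otimes1)u_i$ as a function from words of length $n+1$ to $V\otimes_k\ell$. For a word $v$ of length $n$ we have $g(vi)=\epsilon u_i(v)$, and so
\begin{equation}\label{rotate}
\pi g(v0)=0,\qquad g(0v)=xu'(v)e,\qquad g(jv)=\epsilon x\,\Phi_j(\lambda)g(vj)\quad(j\in J).
\end{equation}
It suffices to show that $g=0$.

Let $y$ be a word without the letter $0$. Applying the last equation $n+1$ times gives $g(y)=x\Psi g(y)$ for a matrix $\Psi$ over $k[x]$. Since $\det(1-x\Psi)\neq0$, we get $g(y)=0$.

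Next consider a word $0v$. Write $0v=v'0j_m\cdots j_1$ with all $j_l\in J$, where $v'$ may be empty. By \eqref{rotate},
$$
g(j_m\cdots j_1v'0)=(\epsilon x)^m\,xu'(v)\,\Phi_{j_m}(\lambda)\cdots\Phi_{j_1}(\lambda)e.
$$
Applying $\pi$ gives $u'(v)f_{\bj}(\lambda)=0$. As $\lambda$ is transcendental over $k$, we have $u'(v)=0$. So $g$ vanishes on all words beginning with $0$. By the last equation of \eqref{rotate}, it vanishes on all words containing $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{example}]
Using the modules attached to the pencils $\omega$, $\xi$, $\gamma$ and $\Lambda$, put
$$
W_0=N_\omega^*\oplus N_\xi^*\oplus N_\gamma^*\oplus N_\Lambda^*,\qquad
W=W_0\oplus S^{\,1+\dim_kS},\qquad R=S(W).
$$
Since $[S]_4=0$, we have $\fm^5=0$. The construction commutes with extension of the base field.

(1) Let $\ell/k$ be algebraic. By Corollary \ref{testcor}, it suffices to show that $W_0\otimes_k\ell$ is a test module over $S_\ell$. By faithful flatness we may assume $\ell=\overline k$.

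Suppose that $C$ is not free and $\Tor_i^{S_\ell}(C,W_0\otimes_k\ell)=0$ for $i\gg0$. Let $X$ be the system of the minimal resolution of $C$. Then $X_n\neq0$ for all $n$. By Lemma \ref{pencil}, the pencils $\omega$, $\xi$ and $\Lambda$ are bijective in all large degrees. This contradicts Lemma \ref{kernel}.

(2) Let $x\in\ell$ be transcendental over $k$. We grade $R$ so that the generators of the free summand of $W$ have degree one, and each summand $N^*=V^*\oplus U^*$ of $W_0$ has its part $V^*$ in degree one and its part $U^*$ in degree two.

The modules $N_\xi^*$ and $N_\gamma^*$ are cyclic. Let $\eta$ and $\eta'$ denote the operators attached to their generators, and attach the zero operator to all the other elements of a basis of $[W]_1$ adapted to the direct sum. Then \eqref{system} for $R$ consists of \eqref{rel1}, \eqref{rel2} and
\begin{equation}\label{rel3}
\{\xi_i,\eta\}=0,\qquad\{\gamma_i,\eta'\}=0\qquad(i\in I).
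\end{equation}

Let $E_{ij}$ be the $2\times2$ matrix units, and put
$$
X=T\otimes_\ell\ell^2\otimes_\ell\ell^2,\qquad\theta=(E_{12}+E_{21})\otimes\diag(x,x^2).
$$
On $X_n$ define
$$
\begin{aligned}
\omega_i&=(-1)^n\sR_i\otimes1\otimes1,&\gamma_i&=x\sL_i\otimes\theta,\\
\alpha_i&=x\sL_i\otimes E_{11}\otimes1,&\eta&=(-1)^n\sR_0\otimes1\otimes E_{12},\\
\beta_i&=x\sL_i\otimes E_{22}\otimes1,\qquad&\eta'&=(-x)^n\sR_0\otimes1\otimes E_{21}.
\end{aligned}
$$
Relations \eqref{rel1} hold because $\sL_i$ commutes with $\sR_j$. Relations \eqref{rel2} hold because $E_{11}$ and $E_{22}$ are orthogonal and are interchanged by conjugation with $E_{12}+E_{21}$. Relations \eqref{rel3} hold because $\xi_i=x\sL_i\otimes1\otimes1$ and $\diag(x,x^2)E_{21}=xE_{21}\diag(x,x^2)$. So $X$ is an $R_\ell$-system.

The pencils $\omega$, $\xi$ and $\gamma$ are bijective on $X$ in every degree. So is $\Lambda$, by Lemma \ref{bijective}, because $\theta$ is conjugate to a triangular matrix with diagonal entries $\pm x$ and $\pm x^2$. By Lemma \ref{pencil}, the tensor product of $F(X)$ with any of the four summands of $W_0$ has no homology in positive degrees.

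Now $N_\omega^*\cong A$, and $S=A\otimes_kB$ has a filtration with all quotients isomorphic to $A$. Hence $R$ has a filtration whose quotients are among those four summands. Therefore $F(X)$ is the minimal free resolution of $M=\HH_0(F(X))$.

Finally, for $m\ge1$ let $N_m$ be the $R_\ell$-module attached to the family $\phi$ with $\phi_j=\omega_j$ for $j\in J$ and $\phi_0=\omega_0+\eta+x^{-m}\eta'$. On $X_n$ we have
$$
\phi_0=(-1)^n\sR_0\otimes1\otimes\begin{pmatrix}1&1\\x^{n-m}&1\end{pmatrix}.
$$
So $\phi$ is bijective in degree $n$ if and only if $n\ne m$. In degree $m$ it has nonzero kernel and cokernel. By Lemma \ref{pencil}, for $i\ge1$ we have $\Ext^i_{R_\ell}(M,N_m)\neq0$ exactly when $i=m$ or $i=m+1$.
\end{proof}

The last step adapts the device of Jorgensen and \c{S}ega \cite{JS}, in which the $n$th differential of a resolution involves the $n$th power of a scalar of infinite order.

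\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{positive} gives $(1)\Rightarrow(2)$, and $(2)\Rightarrow(3)$ is clear. Theorem \ref{example} gives $(3)\Rightarrow(1)$.
\end{proof}

\begin{corollary}
Let $k$ be algebraically closed. Conjecture (E) holds for all finitely generated $k$-algebras if and only if $k$ has infinite transcendence degree.
\end{corollary}

\begin{proof}
Combine Proposition \ref{positive} and Theorem \ref{example}.
\end{proof}

Celikbas and Sather-Wagstaff \cite[Question 3.7]{CS} asked whether test modules ascend along flat local homomorphisms with regular closed fibre. They do when the residue field extension is algebraic \cite[Theorem 4.8]{SW}, and when the residue field of the source is uncountable \cite{T}. In general they do not.

\begin{corollary}\label{ascent}
Let $k$ be a field of finite transcendence degree. There are an Artinian local $k$-algebra $S$ with residue field $k$ and a test $S$-module $W_0$ such that $W_0\otimes_kk(x)$ is not a test module over $S_{k(x)}$.
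\end{corollary}

\begin{proof}
Take $S$ and $W_0$ as in the proof of Theorem \ref{example}. Part (1) of that proof shows that $W_0$ is a test module. Part (2), with $\ell=k(x)$, shows that $F(X)\otimes_RS$ is the minimal resolution of a nonfree $S_\ell$-module $C$ with $\Tor_i^{S_\ell}(C,W_0\otimes_k\ell)=0$ for all $i>0$.
\end{proof}

\section{Gorenstein rings}

When $k$ is algebraic over a finite field, there is a much smaller example, and it is Gorenstein. For any field $k$, put
$$
Q=k[a,b,c,d]/(a^2,b^2,c^2,d^2,ac,ad,bd),\qquad\Gamma=Q(Q^*).
$$
The algebra $Q$ has basis $1,a,b,c,d,ab,bc,cd$, and its socle is $[Q]_2$. So $\Gamma$ is a standard graded Gorenstein algebra with Hilbert series $1+7t+7t^2+t^3$. Unlike the rings of \cite{JS}, it has no parameter in its equations.

\begin{theorem}\label{gorenstein}
The ring $\Gamma$ is AB if and only if $k$ is algebraic over a finite field.
\end{theorem}

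We use the main theorem of Henriques and \c{S}ega \cite{HS}. It applies to a Gorenstein local ring with $\fm^4=0$ and embedding dimension $n\ge3$, in which some nonzero element of $\fm$ has principal annihilator. It says that $(1-nt+nt^2-t^3)P_M(t)$ is a polynomial for every module $M$.

\begin{proof}
Suppose that $k$ is algebraic over a finite field. In $Q$ we have $(b+c)(b-c)=0$, and both ideals $(b\pm c)Q$ have dimension $4$. So the periodic complex given by $b+c$ and $b-c$ is exact on $Q$. By duality it is exact on $Q^*$, and hence on $\Gamma$. Thus $(0:_\Gamma b+c)=(b-c)\Gamma$. By the quoted theorem,
$$
D(t)=(1-t)(1-6t+t^2)
$$
is a common denominator for the Poincar\'e series of all $\Gamma$-modules.

Assume that $\Ext^i_\Gamma(M,N)=0$ for $i\gg0$, that is, $\Tor^\Gamma_i(M,N^*)=0$ for $i\gg0$. In high degrees, the tensor product of the minimal resolutions of $M$ and $N^*$ is the minimal resolution of a module. So $DP_MP_{N^*}$ is a polynomial. Since $1-6t+t^2$ is irreducible over $\mathbb Q$, it divides $DP_L$ for $L=M$ or $L=N^*$. This module $L$ has bounded Betti numbers.

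Now $L$ is defined over a finite subfield of $k$. Over that subfield there are only finitely many modules of bounded length, so two of the syzygies of $L$ are isomorphic. Since $\Gamma$ is self-injective, $L$ is isomorphic, up to free summands, to one of its positive syzygies. Therefore $\Tor^\Gamma_i(M,N^*)$ is periodic in $i\geq1$, and it vanishes for all $i\ge1$. Hence $\Extindex(\Gamma)=0$.

Conversely, suppose that $k$ is not algebraic over a finite field. Choose $x\in k^\times$ that is not a root of unity. Put $X_n=k^2$, and on $X_n$ put
$$
\hat a=E_{12},\qquad\hat b=(-1)^n,\qquad\hat c=\diag(1,x),\qquad\hat d=(-x)^nE_{21}.
$$
Attach the zero operator to the generators of $Q^*$. We have $\{\hat a,\hat b\}=\{\hat b,\hat c\}=\{\hat c,\hat d\}=0$, so $X$ is a $\Gamma$-system.

The module $Q$ has a filtration whose quotients have bases $\{a,ab\}$, $\{d,cd\}$, $\{c,bc\}$ and $\{1,b\}$. Each quotient is isomorphic to $k[b]/(b^2)$ or $k[c]/(c^2)$. These modules are self-dual, so $\Gamma$ has such a filtration too. Since $\hat b$ and $\hat c$ are bijective, Lemma \ref{pencil} shows that $F(X)$ is the minimal resolution of a module $M$.

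For $m\ge1$, the operator $\hat a+\hat b+(-x)^{-m}\hat d$ has determinant $1-(-x)^{n-m}$ on $X_n$. This vanishes only for $n=m$. By Lemma \ref{pencil}, the attached module $N_m$ satisfies $p^\Gamma(M,N_m)=m+1$. So $\Gamma$ is not AB.
\end{proof}

\begin{corollary}
Let $k=\overline{\mathbb F}_p$, and let $\fm$ be the maximal ideal of $\Gamma$. Then $\Gamma$ and $\Gamma[x]$ are of finite Ext-index, but $\Gamma[x]_{\fm\Gamma[x]}=\Gamma_{k(x)}$ is not.
\end{corollary}

\begin{proof}
By \cite[Proposition 2.9]{NY}, a polynomial ring over an Artinian AB ring with algebraically closed residue field is of finite Ext-index. The rest is Theorem \ref{gorenstein}.
\end{proof}

Thus the uncountability hypothesis cannot be removed from \cite[Theorem 4.6]{NY} either, even for Artinian Gorenstein rings.

\begin{remark}\label{open}
Two questions are not answered here. First, we do not know whether a finite separable field extension can destroy the finiteness of the Ext-index. Second, the rings of Theorem \ref{example} are not Gorenstein. We do not know whether there are Artinian Gorenstein examples over fields of finite transcendence degree that are not algebraic over a finite field, such as $\mathbb Q$.
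\end{remark}

\end{document}
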